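\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\defeq}{\coloneqq}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PF}{\mathcal L}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Colliding orbits and Klarner's density problem]{A renewal theorem for colliding orbits with an application to Klarner's density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

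\begin{abstract}
We prove that the smallest set of integers which contains $1$ and is closed under $x\mapsto2x$, $x\mapsto3x+2$ and $x\mapsto6x+3$ has $(\kappa+o(1))X/\sqrt{\log X}$ elements up to $X$, where $\kappa^2=3\log(432)/(5\pi)$. This answers a question of D.~A.~Klarner from 1982 in the negative. The proof combines renewal theory with a sharp estimate for the time which two orbits need to collide.
\end{abstract}
\maketitle

\section{Introduction}

The main result of this article is an asymptotic formula for the smallest set $A=\{1,2,4,5,8,9,10,14,\ldots\}$ of integers which contains $1$ and is closed under
\[
f_2(x)\defeq2x,\qquad f_3(x)\defeq3x+2,\qquad f_6(x)\defeq6x+3 .
\]
We show that
\begin{equation}\label{eq:main}
\#\{n\in A\mid n\le X\}\sim\kappa\,\frac{X}{\sqrt{\log X}},\qquad
\kappa\defeq\sqrt{\frac{3\log432}{5\pi}}=1.076\ldots
\end{equation}
The same formula holds for every non-empty finite set of initial values, and we also determine the distribution in residue classes (see Thm.~\ref{thm:main} in Sec.~\ref{sec:renewal}). In particular, $A$ has density zero.

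Sets generated by integer affine maps were studied by D.~A.~Klarner and R.~Rado \cite{KR74}. A bound of P.~Erd\H{o}s shows that such a set has density zero if the reciprocals of the slopes sum to less than one. Erd\H{o}s asked about the critical system $2x+1$, $3x+1$, $6x+1$, for which D.~J.~Crampin and A.~J.~W.~Hilton obtained density zero from a relation between the generators. Klarner \cite{Kla82} then found critical systems without relations, among them $f_2,f_3,f_6$ (see also \cite{KT22}). Whether $A$ has positive density is his question. It was publicised by R.~K.~Guy \cite{Guy83}, is Problem~E36 of \cite{Guy04}, and is listed as unsolved in J.~C.~Lagarias' survey \cite{Lag16}, to which we refer for this history. P.~Erd\H{o}s and R.~L.~Graham asked more generally whether freeness and criticality imply positive density (see \cite{EG80} and the formulation in \cite{ST25}). The closest earlier work known to us is by K.~Shamazov and A.~Talambutsa \cite{ST25}. They obtained positive density for exact covering systems, and a general lower bound which for $A$ is of order $X/\log X$. Renewal asymptotics for orbits without overlaps are given by J.~Miao and M.~Xu in \cite{MX26}. We know of no earlier upper bound $o(X)$ for $A$. Formula \eqref{eq:main} answers both questions in the negative.

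We follow the approach to counting of S.~P.~Lalley \cite{Lal89}, and use a classical case of the renewal theorem for infinite alphabets due to M.~Kesseb\"ohmer and S.~Kombrink \cite{KK17}. In this approach one sets up a renewal equation on a symbolic space and studies its Laplace transform through a family of Perron-Frobenius operators. Their renewal theorem counts the elements of $A$ with multiplicity, and this count grows linearly. The new task is to control the collisions, that is, the integers which are produced twice. In Sec.~\ref{sec:pairs} we draw the orbits as non-crossing paths in a planar lattice and code pairs of paths by a countable alphabet. The associated Perron-Frobenius operators yield the tail of the collision time (Thm.~\ref{thm:tail}). In Sec.~\ref{sec:renewal} this tail is inserted into the renewal equation of $A$.

Some ingredients have well-known models. Lattice pictures for multiplication by $2$ and $3$ occur in D.~J.~Rudolph's work \cite{Rud90}. The law $1/\sqrt{\pi t}$ is familiar from coalescing random walks and Brownian motions \cite{Arr79,BG80}, and martingale estimates for collision times are used for drainage networks, e.\,g.\ in \cite{CFD09}. In our setting all paths are functions of a single real number, so that their approximate independence has to be proved (Prop.~\ref{prop:step}).

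\section{Perron-Frobenius operators for pairs of orbits}\label{sec:pairs}

In this section we determine how long two orbits avoid each other. Sec.~\ref{sec:coding} introduces the coding and the planar picture. In Sec.~\ref{sec:gap} we replace the distance between two paths by a martingale, whose increments over a countable alphabet are estimated in Sec.~\ref{sec:alphabet}. Sec.~\ref{sec:laplace} treats the Laplace transform of the collision time.

We write $|J|$ for the Lebesgue measure of $J$ and $\{z\}$ for the fractional part of $z$. The letter $c$ denotes positive constants which may change from line to line, and $F\ll H$ means $F=O(H)$.

\subsection{Symbolic coding and non-crossing paths}\label{sec:coding}
The intervals
\[
I_2\defeq[0,\tfrac12),\qquad I_6\defeq[\tfrac12,\tfrac23),\qquad I_3\defeq[\tfrac23,1)
\]
partition $[0,1)$. For $z\ge0$ let $a(z)\in\{2,3,6\}$ be defined by $\{z\}\in I_{a(z)}$, and put $Tz\defeq a(z)z$. For $n\in\mathbb N_0$,
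\begin{equation}\label{eq:onto}
T\ \text{maps}\ n+I_a\ \text{linearly onto}\ [f_a(n),f_a(n)+1).
\end{equation}
We call $a_k(z)\defeq a(T^{k-1}z)$ the $k$-th \emph{letter} of $z$. For a possibly empty word $w=a_1\cdots a_k$ set $M_w\defeq a_1\cdot\ldots\cdot a_k$ and $f_w\defeq f_{a_k}\circ\dots\circ f_{a_1}$. The points of $[n,n+1)$ whose letters begin with $w$ form the \emph{cylinder}
\[
C=M_w^{-1}\,[f_w(n),f_w(n)+1)
\]
of generation $k$. In particular,
\begin{equation}\label{eq:size}
M_wn\le f_w(n)<M_w(n+1).
\end{equation}
We put $M_C\defeq M_w=1/|C|$ and call $t(C)\defeq\log M_C$ the \emph{depth} of $C$. Two cylinders are nested or disjoint. Distinct words give distinct cylinders in $[0,1)$, so $f_2,f_3,f_6$ generate a free semigroup. If $z$ is uniformly distributed in a cylinder, then its subsequent letters are independent, and each equals $a$ with probability $1/a$.

On $\Gamma\defeq\{2^i3^j\mid i,j\in\mathbb Z\}$ define the homomorphism $y(2^i3^j)\defeq3i-4j$. Then
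\[
\sum_a\frac{y(a)}a=0,\qquad\sum_a\frac{y(a)^2}a=10,\qquad
\chi\defeq\sum_a\frac{\log a}a=\frac{\log432}6 ,
\]
and we set $\sigma^2\defeq10/\chi$. The points $(\log g,y(g))$, $g\in\Gamma$, form a lattice in $\mathbb R^2$ of covolume $4\log2+3\log3=\log432$.

For $z>0$ let $Y_z\colon[0,\infty)\to\mathbb R$ be the piecewise linear function whose graph joins the successive lattice points belonging to $g=T^kz/z$, $k\ge0$. These functions are uniformly Lipschitz. For $q\in\Gamma$ and $u\ge\max\{0,\log q\}$, the \emph{gap} between the orbits of $z$ and $qz$ is
\[
G(u,z)\defeq y(q)+Y_{qz}(u-\log q)-Y_z(u).
\]
Their \emph{collision time} $\tau(z)$ is the least value of $\log g$ for which $gz$ lies on both orbits. If there is no such $g$, then $\tau(z)\defeq\infty$.

\begin{lem}\label{lem:planar}
We have $G(u,z)=0$ if and only if $u\ge\tau(z)$. In particular, $G(\cdot,z)$ does not change sign.
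\end{lem}
\begin{proof}
In the coordinates $(i,j)$, multiplication by $2$, $3$ and $6$ corresponds to the steps $(1,0)$, $(0,1)$ and $(1,1)$. These are the edges of a triangulation of the plane. The two paths can therefore meet only in a common vertex or along a common edge. After a common vertex they coincide.
\end{proof}

\begin{lem}\label{lem:single}
Let $J$ be a subinterval of a cylinder $C$ with $|C|\le12|J|$, and let $z$ be uniform in $J$. For $u\ge0$ put $\xi(u)\defeq y(g/M_C)$, where $g$ is the least of the numbers $T^kz/z$ with $g\ge\ee^uM_C$. Then for $u\ge1$, $v\ge0$ and $x>0$,
\begin{enumerate}
\item $\PP\big(\max_{u'\le u}|\xi(u')|>x\sqrt u\big)\ll\ee^{-cx^2}$ and $\EE(\xi(v+u)-\xi(v))^2\ll u$,
\item $\EE\,\xi(u)^2=\sigma^2u+O(\sqrt u)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $J=C$, then $\xi(u)$ is a centred random walk with bounded steps, stopped after $O(u)$ steps. Azuma's inequality and Wald's identities give (i), and they give (ii) with error $O(1)$. In general the law of $z$ has density at most $12$ with respect to this case, which proves (i).

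For (ii), split $J$ into maximal cylinders. Those of depth greater than $t(C)+x$ cover a proportion $O(\ee^{-x})$ of $J$. On a cylinder of depth $t(C)+x$, the first case shows that $\xi(u)$ has $L^2$-norm $\sigma\sqrt u+O(1+x)$. Squaring and averaging gives (ii).
\end{proof}

\subsection{The gap martingale}\label{sec:gap}
For a bounded interval $J$ define
\[
S(J)\defeq\sum_{k\ge1}\int_Jy(a_k(z))\dd z .
\]
A cylinder of generation $k-1$ which lies in $J$ contributes zero to the $k$-th term. That term is therefore $O(\min\{|J|,2^{-k}\})$. Hence $S([z_1,z_2))=\Psi(z_2)-\Psi(z_1)$ with a continuous function $\Psi$ of Takagi type, and
\begin{equation}\label{eq:Sbound}
|S(J)|\ll|J|\big(1+\log^+(1/|J|)\big).
\end{equation}
The same observation shows, for a cylinder $C$ and an interval $J\subset C$, that
\begin{equation}\label{eq:Scyl}
S(C)=|C|\,y(M_C)\qquad\text{and}\qquad S(J)=|J|\,y(M_C)+O(|C|).
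\end{equation}

For the rest of Sec.~\ref{sec:pairs} we fix $q\in\Gamma$, an interval $I=[z_1,z_2)\subset(0,\infty)$ and $u_0\ge\max\{0,\log q\}$, and we assume that
\begin{equation}\label{eq:order}
G(u,z)\ge0\qquad\text{for all }z\in I\text{ and }u\ge u_0 .
\end{equation}
A \emph{cylinder in $I$} is a cylinder $C\subset I$ with $t(C)\ge u_0$. It satisfies $|qC|\le1$. For an interval $J\subset I$ put
\[
\Delta(J)\defeq y(q)+\frac{S(qJ)}{|qJ|}-\frac{S(J)}{|J|}.
\]
Since $S$ is additive, $S(C)/|C|$, $S(qC)/|qC|$ and $\Delta(C)$ are martingales as $C$ runs through the successive cylinders containing a uniformly distributed point. By \eqref{eq:Sbound} they grow at most linearly in $t(C)$. Optional stopping thus applies to every stopping rule whose depth has an exponential tail.

\begin{defn}
A cylinder $C$ in $I$ is called \emph{good} if $qC$ is contained in a cylinder $C'$ with $|C'|\le12|qC|$. It is called \emph{terminal} if $qC$ is a cylinder.
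\end{defn}

\begin{lem}\label{lem:good}
Let $C$ be a cylinder in $I$.
\begin{enumerate}
\item For $z\in C$ we have $\tau(z)\le t(C)$ if and only if $C$ is terminal. In this case $C$ is good and $\Delta(C)=0$.
\item If $C$ is good, then $\Delta(C)=G(t(C),z)+O(1)$ for all $z\in C$. In particular, $\Delta$ is bounded below on the good cylinders.
\item For uniform $z\in C$, there is almost surely a largest good cylinder $C^*$ with $z\in C^*\subset C$, and $\PP(t(C^*)-t(C)>x)\ll\ee^{-cx}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\tau(z)\le t(C)$, then $M_Cz=M_{C'}qz$ for a cylinder $C'\ni qz$. Both $M_CC$ and $M_{C'}C'$ equal the unit interval with integer endpoints which contains this point, so $qC=C'$. Conversely, $qC=C'$ implies $M_C=qM_{C'}$. Then $M_Cz$ lies on both orbits, and $\Delta(C)=0$ by \eqref{eq:Scyl}.

(ii) By \eqref{eq:Scyl} we have $\Delta(C)=y(qM_{C'})-y(M_C)+O(1)$. Moreover, $qM_{C'}/M_C\in[1/12,1]$. The claim follows from the Lipschitz property of the paths and \eqref{eq:order}.

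(iii) An interval $J$ with $|J|\le1$ contains a cylinder of length at least $|J|/12$, namely the largest one which contains the midpoint of $J$ and is shorter than $|J|/2$. Apply this to $qC$ to obtain $C'$, and then to $q^{-1}C'$. We find a good subcylinder of $C$ of length at least $|C|/144$. This holds for every cylinder in $I$, so iteration gives the exponential tail.
\end{proof}

The next lemma shows that two nearby paths can be forced to collide.

\begin{lem}\label{lem:force}
For every $D$ there is $b(D)<\infty$ such that each good cylinder $C$ with $\Delta(C)\le D$ contains a terminal cylinder of depth at most $t(C)+b(D)$.
\end{lem}
\begin{proof}
Let $z$ be the left endpoint of the subcylinder of $C$ with next letter $3$. Then $v\defeq3M_Cz$ is an integer with $v\equiv2\pmod3$, and the orbit of $z$ continues with $v,2v,4v,\ldots$

Write the points of the orbit of $qz$ which are at least $v$ as $2^\alpha3^\beta v$. At such a point the gap equals $-\beta(4+3\log3/\log2)$, so $\beta\le0$ by \eqref{eq:order}. The first such point is less than $6v$, and by Lem.~\ref{lem:good}(ii) its exponent $|\beta|$ is bounded in terms of $D$.

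If $\beta<0$, then $\alpha>0$, and the fractional part of $2^\alpha3^\beta v$ is at least $3^\beta$, because $3\nmid v$. The letter $2$ doubles the fractional part, so it occurs at most $2|\beta|$ times in succession. Each of the other letters increases $\beta$ by one. Hence $\beta=0$ is reached after a number of steps bounded in terms of $D$. The point $2^\alpha v$ so obtained lies on both orbits, and Lem.~\ref{lem:good}(i) completes the proof.
\end{proof}

\subsection{An infinite alphabet}\label{sec:alphabet}
The good cylinders will serve as our alphabet. For a good, non-terminal cylinder $C$ put
\[
D(C)\defeq\max\{\Delta(C),1\}\qquad\text{and}\qquad K(C)\defeq D(C)^{3/2}.
\]
For $z\in C$ let $C^+$ be the largest cylinder with $z\in C^+\subset C$ which is either terminal, or good and of depth at least $t(C)+K(C)$. We write
\[
\delta t\defeq t(C^+)-t(C)\qquad\text{and}\qquad\delta\Delta\defeq\Delta(C^+)-\Delta(C).
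\]

\begin{prop}\label{prop:step}
Let $z$ be uniform in a good, non-terminal cylinder $C$, and write $D=D(C)$, $K=K(C)$. The following hold uniformly in $C$.
\begin{enumerate}
\item $\EE\,\delta\Delta=0$, $\PP(\delta t>K+x)\ll\ee^{-cx}$ and $\PP(|\delta\Delta|>x\sqrt K)\ll\ee^{-cx}$.
\item As $D\to\infty$, we have $\PP(\delta t<K)\to0$, $\EE\,\delta t=K+O(1)$ and
\[
\EE(\delta\Delta)^2=(2\sigma^2+o(1))K .
\]
\end{enumerate}
\end{prop}
\begin{proof}
For $u\ge0$ let $g_1(u)z$ and $g_2(u)z$ be the first points on the orbits of $z$ and $qz$, respectively, which are at least $\ee^uM_Cz$. Put $\xi_i(u)\defeq y(g_i(u)/g_i(0))$. Lem.~\ref{lem:single} applies to $\xi_1$ with $J=C$. Up to bounded shifts of the argument and of the value, it applies to $\xi_2$ with $J=qC$. We have $|\xi_i(u)-\xi_i(v)|\ll1+|u-v|$, and Lem.~\ref{lem:good}(ii) gives
\begin{equation}\label{eq:gapxi}
\begin{aligned}
G(t(C)+u,z)&=\Delta(C)+\xi_2(u)-\xi_1(u)+O(1),\\
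\delta\Delta&=\xi_2(\delta t)-\xi_1(\delta t)+O(1).
\end{aligned}
\end{equation}
The tail bound for $\delta t$ follows from Lem.~\ref{lem:good}(iii), and $\EE\,\delta\Delta=0$ follows by optional stopping. The tail bound for $\delta\Delta$ now follows from \eqref{eq:gapxi} and Lem.~\ref{lem:single}(i). This proves (i).

Let $D$ be large, and let $\mathcal G$ be the event that $|\xi_i(u)|\le D/4$ for $i=1,2$ and all $u\le K$. By Lem.~\ref{lem:single}(i) its complement has probability $O(\ee^{-c\sqrt D})$. On $\mathcal G$ the gap in \eqref{eq:gapxi} is positive for $u\le K$, so $\delta t\ge K$. This gives the first two claims of (ii). Since the gap vanishes after a collision, we always have
\[
\delta\Delta=\xi_2(K)-\xi_1(K)+O\big(1+(\delta t-K)^+\big).
\]
By Lem.~\ref{lem:single}(ii) it remains to prove that
\begin{equation}\label{eq:cov}
\EE\,\xi_1(K)\xi_2(K)=o(K).
\end{equation}

\emph{Step 1: reduction to short blocks.} Put
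\[
n\defeq\lceil D^{1/2}\rceil,\qquad N\defeq\lceil D^{9/10}\rceil,\qquad\ell\defeq K/(nN)\sim D^{1/10},
\]
and $\zeta_{i,j}\defeq\xi_i(j\ell)-\xi_i((j-1)\ell)$. Let $C_{(j)}$ be the largest good cylinder containing $z$ of depth at least $t(C)+j\ell$. The sequences
\[
m_{1,j}\defeq\frac{S(C_{(j)})}{|C_{(j)}|}-\frac{S(C)}{|C|},\qquad
m_{2,j}\defeq\frac{S(qC_{(j)})}{|qC_{(j)}|}-\frac{S(qC)}{|qC|}
\]
are square integrable martingales for the same filtration. By \eqref{eq:Scyl} and Lem.~\ref{lem:good}(iii), the differences $m_{i,j}-\xi_i(j\ell)$ are uniformly bounded in $L^2$. Martingale increments at different times are orthogonal, and $\EE\,\zeta_{i,j}^2\ll\ell$. Therefore
\[
\EE\,\xi_1(K)\xi_2(K)=\sum_{j=1}^{nN}\EE\,\zeta_{1,j}\zeta_{2,j}+O\big(nN\sqrt\ell+\sqrt K\big),
\]
and the error term is $o(K)$. For $0\le k<N$ set
\[
V_k\defeq\sum_{kn<j\le(k+1)n}\zeta_{1,j}\zeta_{2,j}.
\]
Then $|V_k|\ll n\ell^2$ and $\EE|V_k|\ll n\ell$. The indices with $kn\ell<D^{6/5}$ thus contribute $O(D^{6/5})=o(K)$. It suffices to show that $\EE|V_k|=o(n\ell)$, uniformly over those $k$ for which $u\defeq kn\ell\ge D^{6/5}$.

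\emph{Step 2: comparison with independent paths.} On $\mathcal G$ the pair $(g_1(u),g_2(u))$ takes $O(D^2)$ values, since each entry corresponds to a lattice point in a fixed rectangle of size $O(1)\times O(D)$. Fix one such value $(g_1,g_2)$. Whenever it is taken,
\[
V_k=V(\{g_1z\},\{g_2z\}),
\]
where $V$ is the function on $[0,1)^2$ obtained by continuing the two paths from $g_1$ and $g_2$ with the letters of its two arguments. This function is constant on the rectangles of a partition all of whose sides have length at least $\ee^{-n\ell}/6$.

Suppose first that the arguments of $V$ are independent and uniform. Conditionally on the second one, $V$ is a sum of $n$ martingale differences of size $O(\ell^2)$. By Azuma's inequality,
\begin{equation}\label{eq:azuma}
\text{the set }\{|V|>n^{2/3}\ell^2\}\subset[0,1)^2\text{ has area }O(\ee^{-cn^{1/3}}).
\end{equation}

Now write $g_2/g_1=2^\alpha3^{-\beta}$. We have $|\alpha\log2-\beta\log3|\le\log6$, and $3\alpha+4\beta\in[D/3,2D]$ by \eqref{eq:gapxi}. So $\alpha$ and $\beta$ are positive and comparable to $D$. Put $g\defeq g_1/3^\beta=g_2/2^\alpha$. As $u\ge D^{6/5}$, we have $g\ge M_C$. Thus $|gC|\ge1$, and $\{gz\}$ has density at most $2$.

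If $x$ is uniform in $[0,1)$, then $\{3^\beta x\}$ is uniform. Given its value, $\{2^\alpha x\}$ is uniform on a coset of $3^{-\beta}\mathbb Z/\mathbb Z$, because $2^\alpha$ and $3^\beta$ are coprime. It follows that $(\{g_1z\},\{g_2z\})$ falls into a rectangle with sides at least $3^{-\beta}$ with probability at most four times its area. Since $n\ell\sim D^{3/5}=o(\beta)$, this applies to the rectangles on which $V$ is constant. Summing \eqref{eq:azuma} over the values of $(g_1,g_2)$, we obtain
\[
\EE|V_k|\ll n^{2/3}\ell^2+n\ell^2\big(D^2\ee^{-cn^{1/3}}+\ee^{-c\sqrt D}\big)=o(n\ell).
\]
This proves \eqref{eq:cov}.
\end{proof}

\subsection{The Laplace transform of the collision time}\label{sec:laplace}
For $s\ge0$, a bounded function $\varphi$ on the good cylinders and a good, non-terminal $C$, we define the \emph{Perron-Frobenius operator}
\[
\PF_s\varphi(C)\defeq\sum_{C^+}\left(\frac{|C^+|}{|C|}\right)^{1+s}\varphi(C^+)
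=\EE\big[\ee^{-s\,\delta t}\varphi(C^+)\big].
\]
The conditional Laplace transform of the remaining time to collision solves the renewal equation $\varphi=\PF_s\varphi$, with $\varphi=1$ on terminal cylinders. The transitions $C\to C^+$ are not finitely irreducible, so the spectral theorems of \cite{KK17} do not apply to $\PF_s$. In their place we use the approximate eigenfunction
\[
h_\theta(C)\defeq\ee^{-\theta\Delta(C)},\qquad\text{where}\quad s=\sigma^2\theta^2,\quad\theta>0 .
\]

\begin{lem}\label{lem:eigen}
For every $\e>0$ there is $D_\e$ such that, for all sufficiently small $\theta$ and all good, non-terminal $C$ with $D(C)\le\theta^{-6/5}$,
\[
\left|\frac{\PF_sh_\theta(C)}{h_\theta(C)}-1\right|\le\e\theta^2K(C)+O_\e(\theta^2)\,\1_{\{D(C)\le D_\e\}} .
\]
Moreover, $1-\PF_s1(C)\ge csK(C)$, where $c$ does not depend on $\e$.
\end{lem}
\begin{proof}
Write $K=K(C)$, so that $\theta\sqrt K\le\theta^{1/10}$. By Prop.~\ref{prop:step}(i), the variables $\delta t/K$ and $\delta\Delta/\sqrt K$ have uniform exponential tails, and $\delta\Delta$ is centred. Taylor's formula gives
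\[
\EE\,\ee^{-s\,\delta t-\theta\,\delta\Delta}-1
=\theta^2\big(\tfrac12\EE(\delta\Delta)^2-\sigma^2\EE\,\delta t\big)+O(\theta^3K^{3/2}).
\]
The bracket is always $O(K)$, and by Prop.~\ref{prop:step}(ii) it is $o(K)$ as $D(C)\to\infty$. This proves the first claim.

For the second, note that $sK\le1$. If $D(C)$ is large, then $\delta t\ge K$ with probability at least $1/2$. If $D(C)$ is bounded, then $\delta t\ge\log2\ge cK$.
\end{proof}

\begin{thm}[Tail of the collision time]\label{thm:tail}
Under the assumption \eqref{eq:order} we have $\Delta(I)\ge0$ and
\[
\lim_{t\to\infty}\sigma\sqrt{\pi t}\;\big|\{z\in I\mid\tau(z)>t\}\big|=|I|\,\Delta(I).
\]
\end{thm}
\begin{proof}
Let $z$ be uniform in $I$. Constants may now depend on $I$, $q$ and $u_0$. Let $C_0$ be the largest good cylinder in $I$ containing $z$, and put $C_{k+1}\defeq C_k^+$ until a terminal cylinder is reached. Write $t_k\defeq t(C_k)$.

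Splitting $I$ into maximal cylinders and using Lem.~\ref{lem:good}(iii), we see that $t_0$ has an exponential tail. By \eqref{eq:Sbound} and optional stopping, $\Delta(C_0)$ is square integrable with mean $\Delta(I)$. By Lem.~\ref{lem:good}(i) the sequence ends at depth $\tau'\defeq\max\{\tau,t_0\}$. Put
\[
F(s)\defeq1-\EE\,\ee^{-s\tau'}=1-\EE\,\ee^{-s\tau}+O(s).
\]

Let $\nu$ be the first index at which $C_\nu$ is terminal or $\Delta(C_\nu)>\theta^{-6/5}$. The martingale $\Delta(C_k)$ is bounded below, so the second alternative has probability $O(\theta^{6/5})$. The variables $W_k\defeq\ee^{-st_k}h_\theta(C_k)$ satisfy $W_k\le2\ee^{-st_k}$ for small $\theta$. Setting $W_\nu\defeq0$ if $\nu=\infty$, we have
\begin{equation}\label{eq:ends}
\EE\,W_0=1-\theta\Delta(I)+O(\theta^2),\qquad\EE\,W_\nu=1-F(s)+O(\theta^{6/5}).
\end{equation}

By Lem.~\ref{lem:force}, whenever $D(C_k)\le D_\e$, the sequence ends within $O_\e(1)$ further steps with conditional probability at least $\ee^{-b(D_\e)}$. The expected number of such indices $k$ is therefore $O_\e(1)$. Summing the first estimate of Lem.~\ref{lem:eigen} over $k<\nu$ gives
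\[
|\EE\,W_\nu-\EE\,W_0|\le2\e\theta^2\,\EE\sum_{k<\nu}\ee^{-st_k}K(C_k)+O_\e(\theta^2).
\]
Summing the second estimate and using $t_\nu\le\tau'$ gives
\[
cs\;\EE\sum_{k<\nu}\ee^{-st_k}K(C_k)\le\EE\big[\ee^{-st_0}-\ee^{-st_\nu}\big]\le F(s).
\]
Together with \eqref{eq:ends}, these yield $|F(s)-\theta\Delta(I)|\ll\e F(s)+o(\theta)$ for each fixed $\e$. Hence $F(s)/\theta\to\Delta(I)$. In particular $\Delta(I)\ge0$, and
\[
\int_0^\infty\ee^{-st}\,\PP(\tau>t)\dd t=\frac{\Delta(I)+o(1)}{\sigma\sqrt s}\qquad(s\searrow0).
\]
Karamata's Tauberian theorem \cite[Ch.~XIII.5, Thm.~4]{Fel71} states that a monotone function whose Laplace transform is asymptotic to $Ls^{-1/2}$ at zero, with $L>0$, is asymptotic to $L/\sqrt{\pi t}$ at infinity. This proves the claim if $\Delta(I)>0$. If $\Delta(I)=0$, it follows from $\PP(\tau>t)\le F(1/t)/(1-\ee^{-1})$.
\end{proof}

\section{Renewal theory}\label{sec:renewal}

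We now return to the integers. For $B\subset\mathbb N_0$ let $\langle B\rangle$ be the smallest set which contains $B$ and is closed under $f_2,f_3,f_6$. For $d\in\mathbb N$ consider the Markov chain on $\mathbb Z/d\mathbb Z$ which moves from $n$ to $f_a(n)$ with probability $1/a$. By Lem.~\ref{lem:words} below it has a unique stationary distribution $\varpi_d$, which is uniform if $d$ is coprime to $6$.

\begin{thm}[Renewal theorem with collisions]\label{thm:main}
Let $B\subset\mathbb N_0$ be finite and non-empty, let $d\in\mathbb N$ and let $r\in\mathbb Z/d\mathbb Z$. Then, as $X\to\infty$,
\[
\#\{n\in\langle B\rangle\mid n\le X,\ n\equiv r\ (\mathrm{mod}\ d)\}
=\big(\varpi_d(r)+o(1)\big)\sqrt{\frac{3\log432}{5\pi}}\,\frac X{\sqrt{\log X}} .
\]
\end{thm}

\begin{rem}
The proof gives no rate for the error term. It relies on \eqref{eq:onto} and Lem.~\ref{lem:planar}, and we make no claim about other free systems of affine maps.
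\end{rem}

Applying Thm.~\ref{thm:main} with $d=1$ to $\{m\}$, $\{m'\}$ and $\{m,m'\}$, we obtain the following.

\begin{cor}[Klarner's problem]
For every $m\in\mathbb N_0$ the set $\langle\{m\}\rangle$ has density zero, although $f_2,f_3,f_6$ generate a free semigroup and $\frac12+\frac13+\frac16=1$. For any $m,m'\in\mathbb N_0$, the sets $\langle\{m\}\rangle$ and $\langle\{m'\}\rangle$ differ in only $o(X/\sqrt{\log X})$ elements up to $X$.
\end{cor}

\subsection{Counting with multiplicity}
We use the following case of the renewal theorem for countable alphabets, see \cite[Thm.~3.1 and Cor.~3.3]{KK17} or \cite[Ch.~XI]{Fel71}. Let $(s_e)$ be a countable family of positive numbers, not contained in a discrete subgroup of $\mathbb R$, with $\sum_e\ee^{-s_e}=1$ and $\sum_e\ee^{-(1-\e)s_e}<\infty$ for some $\e>0$. Then, as $t\to\infty$,
\begin{equation}\label{eq:key}
\#\{e_1\cdots e_k\mid k\ge0,\ s_{e_1}+\dots+s_{e_k}\le t\}\sim\frac{\ee^t}{\sum_es_e\ee^{-s_e}} .
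\end{equation}

\begin{lem}\label{lem:words}
The stationary distribution $\varpi_d$ is unique, and it is uniform if $d$ is coprime to $6$. For all $k,r\in\mathbb Z/d\mathbb Z$, as $X\to\infty$,
\[
\#\{w\mid M_w\le X,\ f_w(k)\equiv r\}=\big(\varpi_d(r)/\chi+o(1)\big)X .
\]
\end{lem}
\begin{proof}
Write $d=d_1d_2$, where $d_1$ divides some $6^j$ and $d_2$ is coprime to $6$. Modulo $d_2$ the maps $f_a$ are permutations, so their compositions form a group. This group contains $x\mapsto x+1$, because $f_6=f_3\circ f_2+1$. Thus from any state we can reach a multiple of $d_2$, and from there the state $f_6^j(0)$ by applying $f_6^j$. So the chain has exactly one closed class. If $d_1=1$, it is doubly stochastic and $\varpi_d$ is uniform.

For $d=1$ the counting statement is \eqref{eq:key} for the alphabet $\{2,3,6\}$. In particular, there are $O(X)$ words with $M_w\le X$.

Now let $r$ lie in the closed class. Take as alphabet the words $e$ which lead from $r$ to its first return, with $s_e\defeq\log M_e$. The return time is almost surely finite and has an exponential tail, which gives the two summability conditions. The formulae of Wald and Kac give $\sum_es_e\ee^{-s_e}=\chi/\varpi_d(r)$. If all $s_e$ lay in a discrete subgroup, then so would $\log M_w$ for every cycle $w$ in the closed class. This is impossible, since there is a cycle consisting only of the letter $2$ and one consisting only of the letter $3$. Hence \eqref{eq:key} proves the claim for $k=r$.

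For general $k$, split off the word $w'$ which leads to the first visit of $r$. As $\sum_{w'}1/M_{w'}=1$, the claim follows by dominated convergence. The states in the closed class now account for $(1/\chi+o(1))X$ words, so the other states receive $o(X)$ words.
\end{proof}

\subsection{The flux through a level}
If $0\in B$, we replace it by $2$ and $3$, which removes only the element $0$ from $\langle B\rangle$. So assume $B\subset\mathbb N$, put $A\defeq\langle B\rangle$, and fix an integer $x_0>\max B$. For integers $x\ge x_0$ define
\[
\mathcal E_x\defeq\{(n,a)\mid n\in A,\ n<x\le f_a(n)\},\qquad
\Phi(x)\defeq\sum_{(n,a)\in\mathcal E_x}\log\Big(1+\frac1{f_a(n)}\Big).
\]
By \eqref{eq:onto}, $\Phi(x)$ is the measure of $U_x\defeq\bigcup_{(n,a)\in\mathcal E_x}(n+I_a)$ with respect to $\mathrm dz/z$. Note that $U_x$ consists of the points $z$ with $\lfloor z\rfloor\in A$ and $z<x\le Tz$.

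\begin{prop}\label{prop:flux}
As $x\to\infty$, we have $\displaystyle\Phi(x)\sim\frac{\log432}{\sigma\sqrt{\pi\log x}}$.
\end{prop}
\begin{proof}
Put $U\defeq U_{x_0}$, a non-empty finite union of intervals. In Steps 1--3 we consider only irrational points.

\emph{Step 1: neighbouring paths.} Given $z$, place $gz$ at $(\log gz,y(g))$ for $g\in\Gamma$, and join each $gz$ to $T(gz)$. The edges which start in $\Gamma z\cap U$ cross the line $\{\log x_0\}\times\mathbb R$, and they do so in distinct points by planarity. These points form a discrete set. Its gaps are bounded uniformly in $z$, because the rotation by $\log3$ modulo $\log2$ visits any interval with bounded gaps.

For $z\in U$ the edge starting at $z$ crosses the line at $\eta(z)\defeq Y_z(\log(x_0/z))$. Let $Rz\in\Gamma z\cap U$ be the starting point of the next edge in the direction of increasing $y$. Then $R$ is a bijection of $U$.

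Only finitely many $g\in\Gamma$ are candidates for $q(z)\defeq Rz/z$. For these, the condition $gz\in U$ and the letter $a(gz)$ are constant on the intervals of a finite partition of $U$. So is the order of the crossing points, which move continuously and never coincide. Thus $q$ is piecewise constant, and $R$ preserves $\mathrm dz/z$.

On each half-open interval where $q$ is constant, Lem.~\ref{lem:planar} gives \eqref{eq:order} for a suitable $u_0$. The inequality extends to rational points, since the letters are continuous from the right. Let $\tau(z)$ be the collision time of $z$ and $Rz$.

\emph{Step 2: the mean gap.} The set
\[
\{(\log z,\eta)\mid z\in U,\ \eta(z)\le\eta<y(q(z))+\eta(Rz)\}
\]
is a fundamental domain, up to a null set, for the lattice $\{(\log g,-y(g))\mid g\in\Gamma\}$. Indeed, for any $z$, each point of the line lies between a unique pair of consecutive crossing points, and changing the base point from $z$ to $gz$ subtracts $y(g)$ from the second coordinate. Comparing areas and using the invariance of $\mathrm dz/z$ under $R$, we get
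\begin{equation}\label{eq:area}
\int_Uy(q(z))\,\frac{\mathrm dz}z=\log432 .
\end{equation}

\emph{Step 3: flux and collision time.} For $z\in U$ let $p(z)$ be the last point of its orbit below $x$. The map $p\colon U\to U_x$ is onto, since every point of $U_x$ lies on an orbit which starts below $x_0$. The paths of the points $R^kz$, $k\in\mathbb Z$, are ordered and uniformly Lipschitz. So each fibre of $p$ is a finite string of consecutive points $R^kz$.

Selecting the last point of each fibre, we see that $p$ maps $\{z\in U\mid p(Rz)\ne p(z)\}$ bijectively onto $U_x$. It is piecewise a multiplication and therefore preserves $\mathrm dz/z$. Moreover, $p(Rz)\ne p(z)$ means that the two orbits have no common point below $x$. Hence
\begin{equation}\label{eq:transport}
\Phi(x)=\int_U\1_{\{\tau(z)\ge\log x-\log z\}}\,\frac{\mathrm dz}z .
\end{equation}

\emph{Step 4: the limit.} Partition $U$ into finitely many short half-open intervals $I$ on which $q$ is constant. By \eqref{eq:transport} and Thm.~\ref{thm:tail}, all limit points of $\sigma\sqrt{\pi\log x}\,\Phi(x)$ lie between
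\[
\sum_I\frac{|I|\Delta(I)}{\sup I}\qquad\text{and}\qquad\sum_I\frac{|I|\Delta(I)}{\inf I}.
\]
Recall that $|I|\Delta(I)=y(q)|I|+S(qI)/q-S(I)$, where $S$ is the increment of the continuous function $\Psi$. As the mesh tends to zero, both sums therefore converge to
\[
\int_Uy(q(z))\,\frac{\mathrm dz}z+\int_{RU}\frac{\mathrm d\Psi(z)}z-\int_U\frac{\mathrm d\Psi(z)}z .
\]
The Riemann-Stieltjes integrals exist because $1/z$ is smooth on $\overline U$, and they cancel because $RU=U$. Now \eqref{eq:area} finishes the proof.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
Each $n\in A$ with $n\ge x_0$ has one or two representations $n=f_a(m)$ with $m\in A$, since the images of $f_2$ and $f_3$ are disjoint from that of $f_6$. Let $\mathcal C$ be the set of those $n\geq x_0$ which have two. For $n\ge x_0$ we then have the renewal equation
\begin{equation}\label{eq:renewal}
\1_A(n)=\sum_{(m,a):\,f_a(m)=n}\1_A(m)-\1_{\mathcal C}(n).
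\end{equation}
By \eqref{eq:onto} we have $\sum_a\log(1+1/f_a(n))=\log(1+1/n)$. Comparing $\mathcal E_n$ with $\mathcal E_{n+1}$ therefore gives
\begin{equation}\label{eq:loss}
\Phi(n)-\Phi(n+1)=\1_{\mathcal C}(n)\log(1+1/n).
\end{equation}

Let $N_k(X)$ be the number of words $w$ with $f_w(k)\le X$ and $f_w(k)\equiv r\pmod d$. By \eqref{eq:size} and Lem.~\ref{lem:words}, we always have $N_k(X)\ll X/k$, and
\begin{equation}\label{eq:Nk}
N_k(X)=\big(\varpi_d(r)/\chi+o(1)\big)X/k\qquad\text{as }k\to\infty\text{ and }X/k\to\infty .
\end{equation}
For integers $X\ge x\ge x_0$, iterating \eqref{eq:renewal} down to the level $x$ yields
\begin{equation}\label{eq:iterated}
\#\{n\in A\cap[x,X]\mid n\equiv r\}=\sum_{(n,a)\in\mathcal E_x}N_{f_a(n)}(X)-\sum_{k\in\mathcal C\cap[x,X]}N_k(X).
\end{equation}

Fix a large $\Lambda$, put $x\defeq\lfloor X/\Lambda\rfloor$, and let $X\to\infty$. By Prop.~\ref{prop:flux} we have $\Phi(x)\sim\Phi(X)\sim\Phi(X+1)$.

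In the first sum of \eqref{eq:iterated} we have $x\le f_a(n)\le6x$. By \eqref{eq:Nk} this sum equals
\[
\big(\varpi_d(r)/\chi+O(\e_\Lambda)+o(1)\big)X\Phi(X),
\]
where $\e_\Lambda\to0$ as $\Lambda\to\infty$. By \eqref{eq:loss} the second sum is
\[
O\big(X(\Phi(x)-\Phi(X+1))\big)=o(X\Phi(X)).
\]

It remains to bound the elements below $x$. For an integer $x'\ge x_0$, each $n\in A\cap[x'/2,x')$ gives a pair $(n,2)\in\mathcal E_{x'}$. So there are $O(x'\Phi(x'))$ such $n$. Summing over dyadic ranges and using Prop.~\ref{prop:flux}, we find $\#(A\cap[1,x))\ll X\Phi(X)/\Lambda$.

Letting $\Lambda\to\infty$, we conclude that
\[
\#\{n\in A\mid n\le X,\ n\equiv r\}=\big(\varpi_d(r)+o(1)\big)\frac{\log432}{\chi\,\sigma\sqrt\pi}\,\frac X{\sqrt{\log X}} .
\]
Since $\log432=6\chi$ and $\sigma^2=60/\log432$, the constant equals $\sqrt{3\log(432)/(5\pi)}$. \qed

\begin{thebibliography}{CFD09}

\bibitem[Arr79]{Arr79}
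R.~Arratia.
\newblock \emph{Coalescing Brownian motions on the line}.
\newblock PhD thesis, University of Wisconsin, Madison, 1979.

\bibitem[BG80]{BG80}
M.~Bramson and D.~Griffeath.
\newblock Asymptotics for interacting particle systems on $\mathbb Z^d$.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 53:183--196, 1980.

\bibitem[CFD09]{CFD09}
C.~F. Coletti, L.~R.~G. Fontes, and E.~S. Dias.
\newblock Scaling limit for a drainage network model.
\newblock \emph{J. Appl. Probab.}, 46:1184--1197, 2009.

\bibitem[EG80]{EG80}
P.~Erd\H{o}s and R.~L. Graham.
\newblock \emph{Old and new problems and results in combinatorial number theory}.
\newblock Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem[Fel71]{Fel71}
W.~Feller.
\newblock \emph{An introduction to probability theory and its applications, Vol.~II}.
\newblock Wiley, second edition, 1971.

\bibitem[Guy83]{Guy83}
R.~K. Guy.
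\newblock Don't try to solve these problems!
\newblock \emph{Amer. Math. Monthly}, 90:35--41, 1983.

\bibitem[Guy04]{Guy04}
R.~K. Guy.
\newblock \emph{Unsolved problems in number theory}.
\newblock Springer, third edition, 2004.

\bibitem[KK17]{KK17}
M.~Kesseb\"ohmer and S.~Kombrink.
\newblock A complex Ruelle-Perron-Frobenius theorem for infinite Markov shifts with applications to renewal theory.
\newblock \emph{Discrete Contin. Dyn. Syst. Ser. S}, 10:335--352, 2017.

\bibitem[Kla82]{Kla82}
D.~A. Klarner.
\newblock A sufficient condition for certain semigroups to be free.
\newblock \emph{J. Algebra}, 74:140--148, 1982.

\bibitem[KR74]{KR74}
D.~A. Klarner and R.~Rado.
\newblock Arithmetic properties of certain recursively defined sets.
\newblock \emph{Pacific J. Math.}, 53:445--463, 1974.

\bibitem[KT22]{KT22}
A.~Kolpakov and A.~Talambutsa.
\newblock On free semigroups of affine maps on the real line.
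\newblock \emph{Proc. Amer. Math. Soc.}, 150:2301--2307, 2022.

\bibitem[Lag16]{Lag16}
J.~C. Lagarias.
\newblock Erd\H{o}s, Klarner, and the $3x+1$ problem.
\newblock \emph{Amer. Math. Monthly}, 123:753--776, 2016.

\bibitem[Lal89]{Lal89}
S.~P. Lalley.
\newblock Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits.
\newblock \emph{Acta Math.}, 163:1--55, 1989.

\bibitem[MX26]{MX26}
J.~Miao and M.~Xu.
\newblock Reverse iterated function systems: density, dimensions, and $p$-adic extension.
\newblock Preprint, arXiv:2605.13085, 2026.

\bibitem[Rud90]{Rud90}
D.~J. Rudolph.
\newblock $\times2$ and $\times3$ invariant measures and entropy.
\newblock \emph{Ergodic Theory Dynam. Systems}, 10:395--406, 1990.

\bibitem[ST25]{ST25}
K.~Shamazov and A.~Talambutsa.
\newblock On orbit sets generated by semigroups of one-dimensional affine functions.
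\newblock Preprint, 2025.

\end{thebibliography}

\end{document}
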